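\documentclass[reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\uu}{\mathfrak u}
\newcommand{\s}{\mathfrak s}
\newcommand{\m}{\mathfrak m}
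\newcommand{\n}{\mathfrak n}
\newcommand{\F}{\mathbb F}

\begin{document}

\title[Isotropic Simple Groups over Semilocal Rings]{Isomorphisms and Normal Subgroups of Isotropic Simple Groups over Semilocal Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Borel--Tits isomorphism theorem and the Tits simplicity theorem from fields to semilocal rings, for all isotropic simple group schemes, including those of relative rank one. The residue fields are assumed to have more than five elements and characteristic different from $2$ (and from $3$ in type $G_2$). We also describe the normal subgroups and automorphisms of elementary twisted Chevalley groups of type ${}^2A_2$ over local rings, allowing ramified involutions.
\end{abstract}

\maketitle

\section{Introduction}

Two theorems govern the abstract structure of an isotropic simple algebraic group over a field. By Tits~\cite{T}, its elementary subgroup is simple modulo the center. By Borel and Tits~\cite{BT} for infinite fields, and by Steinberg~\cite{St} for finite ones, isomorphisms of elementary subgroups come from isomorphisms of fields and of algebraic groups. Both statements have a few exceptions in characteristics $2$ and $3$.

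Much work has gone into carrying these theorems over to commutative rings. For Chevalley groups, see Vaserstein~\cite{V1} and Bunina~\cite{B}. Bunina and Makadiya described the automorphisms of twisted Chevalley groups of type ${}^2A_\ell$ $(\ell\geq5)$ over local rings~\cite{BM1}, then treated further types~\cite{BM2,BM3,BM4} and general commutative rings~\cite{BM5}. For isotropic group schemes, the normal structure was determined by Stavrova and Stepanov~\cite{SS}. Their isomorphisms were described, under some technical conditions, by Gvozdevsky~\cite{G}.

These results concern relative rank at least two, where commutators of different root subgroups encode the multiplication of the ring. In rank one this tool is missing, and over general rings the theorems are false: Reiner~\cite{R} found non-standard automorphisms of $\GL_2(k[t])$. Positive results are known for $\GL_2$ and some other classical groups over local rings or rings with many units; see, for example, \cite{K,V2,M}. As far as we know, there has been no theorem for rank one groups in general. In particular, type ${}^2A_2$ is left open in~\cite{BM1} because its normal subgroups had not been described.

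Here we prove both theorems over semilocal rings with no restriction on the relative rank. Let $G$ be an isotropic adjoint simple group scheme over a semilocal ring $R$. Assume that each residue field has more than five elements and characteristic different from $2$, and from $3$ in type $G_2$. We show that the subgroups normalized by the elementary subgroup $E_G(R)$ are classified by the ideals of $R$ (Theorem~\ref{MT_normal}). We then show that every isomorphism between two such groups is induced by a ring isomorphism and an isomorphism of group schemes (Theorem~\ref{MT_iso}). None of the hypotheses on the residue fields can be dropped from the latter statement. The theorems cover $\PGL_2$ over Azumaya algebras, orthogonal and unitary groups of Witt index one, and all exceptional groups of relative rank one.

The twisted groups of~\cite{BM1} are not reductive if the involution acts trivially on the residue field. Our method also applies to these groups in type ${}^2A_2$, provided that $6$ is invertible and the residue field has more than seven elements (Theorem~\ref{MT_A2}).

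As in~\cite{BM1}, normal subgroups are used to pass to the residue fields, and the main task is to lift the answer back to the ring (Theorem~\ref{MT_lift}). We first find a homomorphism $\SL_2\to G$ that grades the Lie algebra in degrees $-2,\dots,2$. Its torus acts on the unipotent radicals by dilations, and these replace the commutator relations. As in~\cite{BT}, they produce the ring homomorphism. Next, one matrix block of the adjoint representation can be read off from the abstract group on the big cell. This block satisfies polynomial identities of low degree, which yield the isomorphism of group schemes. Lifting along square-zero ideals, which we use twice, is also central to~\cite{G}. Anisotropic groups and residue characteristic $2$ are not treated.

Section~\ref{sec:prelim} contains the preliminaries, and Section~\ref{sec:MT} the statements of the main theorems. Normal subgroups are described in Section~\ref{sec:normal}. Section~\ref{sec:outline} divides the proof of the lifting theorem into five steps, which are carried out in Sections~\ref{sec:images} and~\ref{sec:theta}. The isomorphism theorem is deduced in Section~\ref{sec:iso}, and Section~\ref{sec:A2} deals with type ${}^2A_2$.

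\section{Isotropic Simple Groups}\label{sec:prelim}

All rings are commutative with $1$, and $[a,b]=aba^{-1}b^{-1}$. We use standard facts on reductive group schemes from~\cite{SGA3,C}.

\subsection{Elementary subgroups}

A \textbf{simple group} over a ring $R$ is a semisimple $R$-group scheme $G$ whose geometric fibers are simple and of adjoint type. Its adjoint representation on $\g=\Lie G$ is a closed immersion. For an ideal $I$, let $G(R,I)$ be the kernel of $G(R)\to G(R/I)$. The \textbf{level} of a subset of $G(R)$ is the smallest $I$ such that $G(R,I)$ contains it. The level of a single element is finitely generated.

A cocharacter $\nu\colon\mathbb G_m\to G$ defines opposite parabolic subgroups $P^\pm=LU^\pm$, where $L$ is the centralizer of $\nu$. The product map $U^+\times L\times U^-\to G$ is an open immersion, whose image $\Omega$ is the \textbf{big cell}. We call $G$ \textbf{isotropic} if some $\nu$ is nontrivial in every fiber. If $R$ is semilocal, then for such $\nu$ the \textbf{elementary subgroup}
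\[
E_G(R)=\langle U^+(R),U^-(R)\rangle
\]
is independent of $\nu$, and hence normal in $G(R)$ \cite[Theorem~2.1]{S}. Moreover, by \cite[XXVI, 5.2]{SGA3},
\begin{equation}\label{eq:gauss}
G(R)=U^-(R)\,\Omega(R).
\end{equation}
By the Chinese remainder theorem, $E_G(R)$ maps onto $\prod_\m E_G(R/\m)$, where $\m$ runs over the maximal ideals.

\begin{thm}[J. Tits \cite{T}]\label{thm:Tits}
Let $G$ be an isotropic simple group over a field $k$ with $|k|\geq4$. Every nontrivial subgroup of $G(k)$ normalized by $E_G(k)$ contains $E_G(k)$.
\end{thm}

\begin{defn}
A pair $(R,G)$ is \textbf{admissible} if $R$ is semilocal, $G$ is an isotropic simple group over $R$, and for every maximal ideal $\m$ the field $k=R/\m$ satisfies the following: $|k|>5$, $\operatorname{char}k\neq2$, and $\operatorname{char}k\neq3$ if $G_k$ has type $G_2$.
\end{defn}

Until the end of Section~\ref{sec:iso}, $(R,G)$ is admissible and $E=E_G(R)$, except in Subsection~\ref{subsec:A2} and Theorem~\ref{MT_A2}. We fix $s_0\in R^\times$ whose image in each residue field has multiplicative order at least $5$. Given $r\in R$, choose a unit $b$ with $b^2\neq\pm r$ in each residue field. Then
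\begin{equation}\label{eq:squares}
r=\Bigl(\frac{b+r/b}{2}\Bigr)^2-\Bigl(\frac{b-r/b}{2}\Bigr)^2,
\end{equation}
so every element of $R$ is a difference of squares of units.

\subsection{Short cocharacters}

Let $\lambda$ be a cocharacter of a simple group over a ring containing $1/2$, with weight spaces $\g_j$. We call $\lambda$ \textbf{short} if it is nontrivial in each fiber, $\g_j=0$ for $|j|>2$, and there is $e\in\g_2$ such that
\begin{equation}\label{eq:short}
\ad e\colon\g_{-1}\to\g_1\quad\text{and}\quad(\ad e)^2\colon\g_{-2}\to\g_2\quad\text{are bijective}.
\end{equation}
In this case $U^+$ is a central extension of the vector group $\g_1$ by the vector group $\g_2$. Each element of $\g_1$ has a unique lift inverted by $\lambda(-1)$. This gives $L$-equivariant isomorphisms of schemes
\[
\exp\colon\uu^\pm=\g_{\pm1}\oplus\g_{\pm2}\to U^\pm,\qquad \exp(x)\exp(y)=\exp\bigl(x+y+\tfrac12[x,y]\bigr).
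\]
We write $U^\pm(I)=\exp(I\uu^\pm)$. By comparison of weights, $\Ad\exp(x)$ is a polynomial in $x$ of degree at most $4$. We have
\begin{align}
\Ad\exp(x)&=1+\ad x+\tfrac12(\ad x)^2 &&(x\in\g_{\pm2}),\label{eq:Adexp}\\
[\lambda(s),\exp(x_1+x_2)]&=\exp\bigl((s-1)x_1+(s^2-1)x_2\bigr)&&(x_j\in\g_j).\label{eq:comm}
\end{align}

\begin{lemma}\label{lemma:stab}
If $\lambda$ is short, then $\g_2$ is the image of $(\ad e)^2$, it determines the filtration $\g_{\geq j}$, and its stabilizer is $P^+$.
\end{lemma}

\begin{proof}
By \eqref{eq:short}, the first claim holds and
\[
\g_{\geq-1}=\{y:[\g_2,[\g_2,y]]=0\},\quad \g_{\geq0}=\{y:[\g_2,y]\subseteq\g_2\},\quad \g_{\geq1}=[\g_2,\g_{\geq-1}].
\]
These formulas remain valid after any base change. The stabilizer of the filtration is $P^+$ because $\Ad$ is a closed immersion.
\end{proof}

The next proof uses the classical device of a maximal set of strongly orthogonal roots.

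\begin{prop}\label{prop:SL2}
There is a homomorphism $\iota\colon\SL_2\to G$ over $R$ such that $\lambda(s)=\iota(\diag(s,s^{-1}))$ is short and $\iota\left(\begin{smallmatrix}1&r\\0&1\end{smallmatrix}\right)=\exp(re)$, with $e$ as in \eqref{eq:short}. If $R$ is a finite field, we can arrange that $\dim\g_2=1$.
\end{prop}

\begin{proof}
We may assume that $R$ is connected. Take a nontrivial cocharacter $\nu$. Let $M$ be its centralizer, $d$ its largest weight on $\g$, and $V$ the corresponding weight space.

Work first over the strict henselization $R'$ of $R$ at a maximal ideal $\m$. Choose a split maximal torus containing $\nu$ and a maximal set $\beta_1,\dots,\beta_n$ of pairwise orthogonal roots occurring in $V$. The sum of two roots of $V$ is never a root. Hence the $\beta_i$ are strongly orthogonal, and the product of the corresponding homomorphisms $\SL_2\to G$ is a homomorphism $\iota$. Here $\lambda=\sum\beta_i^\vee$, and $e\in V$ is the sum of the root vectors.

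In the complex Lie algebra of the same type we have $(\ad e)^3=0$, since $3d>2d$. So the weights of $\lambda$ lie in $[-2,2]$. Let $e^-\in\g_{-2}$ be the tangent vector of the lower unipotent subgroup of $\SL_2$. The Weyl element $\exp(-e^-)\exp(e)\exp(-e^-)$ maps $\g_{-1}$ to $\g_1$ by $\ad e$, and $\g_{-2}$ to $\g_2$ by $\frac12(\ad e)^2$. This proves \eqref{eq:short}.

Every root $\gamma$ of $V$ satisfies $\langle\gamma,\beta_i^\vee\rangle\geq0$ for all $i$, with strict inequality for some $i$ by maximality. Thus $V\subseteq\g_1\oplus\g_2\subseteq[\g,e]$, and taking $\nu$-weights gives $V=[\Lie M,e]$. So the orbit map $M\to V$ of $e$ is smooth. In the closed fiber its image is the unique dense orbit, which is defined over $k=R/\m$. This orbit has a $k$-point, by density if $k$ is infinite and by Lang's theorem if $k$ is finite. Choose an element of the $R$-module $V$ that reduces to such a point for every $\m$. By Hensel's lemma it is $M(R')$-conjugate to $e$. After conjugating $\iota$ over each $R'$, we may assume that $e$ is this element.

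The product of the rings $R'$ is faithfully flat over $R$. By Lemma~\ref{lemma:stab}, the filtration and $P^+$ are defined over $R$. Choose a Levi subgroup $L$ of $P^+$ over $R$. Conjugating $\iota$ by an element of $U^+(R')$, which fixes $e$, we may assume that $L$ is the centralizer of $\lambda$ \cite[XXVI, 1.8 and 2.3]{SGA3}. Then $\lambda$ descends to $R$, because $L$ acts faithfully on the graded module of the filtration. The element $e^-$ descends, since it is determined by $(\ad e)^2e^-=-2e$. Hence $\iota$ descends.

Over a finite field $G$ is quasi-split, so we may choose $\nu$ defining a Borel subgroup. Then $\lambda$ is the coroot of the highest root, and $\dim\g_2=1$.
\end{proof}

We fix any such $\iota$. From now on $L$, $U^\pm$, $P^\pm$ and $\Omega$ refer to $\lambda$. Put
\[
w=\iota\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad L_0=L(R)\cap E.
\]
The elements $w$ and $\lambda(s)$, for $s\in R^\times$, lie in $\langle\exp\g_2,\exp\g_{-2}\rangle\subseteq E$. For a point $g$ of $G$, let $c(g)$ be the block of $\Ad g$ that maps $\g_{-2}$ to $\g_{-2}$. Thus
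\begin{equation}\label{eq:block}
c(u^+lu^-)=\Ad l|_{\g_{-2}}\qquad(u^\pm\in U^\pm,\ l\in L).
\end{equation}

\begin{lemma}\label{lemma:cell}
Let $g\in G(R)$.
\begin{enumerate}[(a)]
\item We have $g\in\Omega(R)$ if and only if $\det c(g)\in R^\times$.
\item There is $\gamma\in E$ with $\gamma g\gamma^{-1}\in\Omega(R)$. If $g$ lies in $\Omega$ modulo a maximal ideal $\m$, we can take $\gamma\equiv1\pmod\m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both conditions in (a) are open, so we may work over an algebraically closed field. Write $g\in P^+nP^-$, where $n$ normalizes a maximal torus of $L$. If $c(g)$ is invertible, so is $c(n)$. Then $n$ preserves $\g_{-2}$, so $n\in P^-$ by Lemma~\ref{lemma:stab} and conjugation by $w$. The converse follows from \eqref{eq:block}.

For (b), apply \eqref{eq:gauss} over each residue field. If $g=v\omega$ with $v\in U^-$ and $\omega\in\Omega$, then $v^{-1}gv=\omega v\in\Omega$. Lift these elements $v$ simultaneously to $U^-(R)$, taking $v=1$ where possible.
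\end{proof}

\subsection{The adjoint module}

Let $\widetilde G$ be the simply connected cover of $G$, with Lie algebra $\widetilde\g$. Let $k=R/\m$ be a residue field, and let $\s$ be the image of $\widetilde\g_k$ in $\g_k$; it contains $\uu^\pm_k$. Under our assumption on the characteristic, the following facts on modules for the algebraic group $G_k$ are standard (see \cite[Proposition~1.11]{P}):
\begin{itemize}
\item $\s$ is absolutely irreducible, and $\g_k/\s$ is a trivial module;
\item $\g_k$ has no nonzero fixed vectors;
\item over the algebraic closure, a highest root vector generates $\widetilde\g$.
\end{itemize}
On these modules $U^\pm$ act by polynomials of degree at most $4<|k|$. Hence $E_G(k)$ and $G$ have the same submodules and fixed vectors over any extension field $K$ of $k$. In particular, every nonzero $E_G(k)$-submodule of $\g_K$ contains $\s_K$.

\begin{lemma}\label{lemma:module}
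\begin{enumerate}[(a)]
\item Let $W$ be a finite-dimensional $k$-space. Suppose that $\xi\in\g_k\otimes W$ does not lie in $\g_k\otimes W'$ for any $W'\subsetneq W$. Then the $k[E_G(k)]$-module generated by $\xi$ contains $\s\otimes W$.
\item The image of $L_0$ spans $\End_R(\g_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This module meets $\s\otimes W$ in $\s\otimes W'$ for some $W'$. The intersection contains all $\gamma\xi-\xi$, so the image of $\xi$ in $\g_k\otimes(W/W')$ is fixed. Hence that image is zero, and $W'=W$.

(b) The group $L_0$ maps onto $\overline L_0=L(k)\cap E_G(k)$. Indeed, lift an element of $\overline L_0$ to an element of $E$ that is trivial modulo the other maximal ideals, and take its $L$-component. By Burnside's theorem and Nakayama's lemma, it suffices to show that $\overline L_0$ is absolutely irreducible on $\g_2\otimes k$.

Smith's theorem~\cite{Sm} says that, in an irreducible module, the fixed space of the unipotent radical of a parabolic subgroup is irreducible for the Levi factor. It holds for algebraic groups and for finite groups of Lie type in the defining characteristic. Apply it to $\s$, in which $\g_2\otimes k$ is fixed by $U^+$. For finite $k$ this is the claim. For infinite $k$, note in addition that $\overline L_0$ is Zariski dense in $L_k$, being the projection of the dense subset $E_G(k)\cap\Omega(k)$ of $\Omega_k$.
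\end{proof}

A \textbf{line} is a pair $\ell=(\gamma,x)$ with $\gamma\in E$ and $x\in\g_2$, viewed as the homomorphism $\mathbb G_a\to G$ given by $\ell(t)=\gamma\exp(tx)\gamma^{-1}$.

\begin{lemma}\label{lemma:lines}
The lines lift to $\widetilde G$, and the tangent vectors of the lifts span $\widetilde\g$. Consequently, the lines generate $G$ as an fppf sheaf of groups.
\end{lemma}

\begin{proof}
The lifts exist because $U^+$ lifts to $\widetilde G$ and $G$ acts on $\widetilde G$. Over a residue field, their tangent vectors span a submodule of $\widetilde\g_k$ containing its part of weight $2$, hence all of $\widetilde\g_k$. So for suitable lines $\ell_1,\dots,\ell_n$, the product map $\mathbb A^n\to\widetilde G$ is smooth on an open neighborhood $O$ of the zero section. Then $O\to G$ is flat. Since the fibers of $G$ are connected, the multiplication map $O\times O\to G$ is faithfully flat.
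\end{proof}

\section{Standard Homomorphisms and the Main Theorems}\label{sec:MT}

\subsection{Standard homomorphisms}

Let $H$ be a simple group over a ring $S$, with Lie algebra $\h$. A ring homomorphism $f\colon R\to S$ gives a base change $G_S$ and a homomorphism $f_*\colon G(R)\to G_S(S)$.

\begin{defn}
A homomorphism from a subgroup of $G(R)$ to $H(S)$ is \textbf{standard} if it is the restriction of $\Theta\circ f_*$, for a ring homomorphism $f\colon R\to S$ and an isomorphism of group schemes $\Theta\colon G_S\to H$.
\end{defn}

\begin{lemma}\label{lemma:unique}
\begin{enumerate}[(a)]
\item For any $R$-algebra $A$, an automorphism of $G_A$ that fixes the image of $E$ pointwise is trivial.
\item A standard homomorphism $\varphi\colon E\to H(S)$ determines $f$ and $\Theta$.
\item If $\varphi\colon E\to H(S)$ becomes standard over a faithfully flat $S$-algebra $S'$, then it is standard.
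\end{enumerate}
\end{lemma}

\begin{proof}
(a) For every line $\ell$, the differential of the automorphism commutes with $\Ad\ell(\pm1)$. By \eqref{eq:Adexp}, it commutes with $\Ad\ell(t)$ for an indeterminate $t$. So the automorphism fixes all lines, and Lemma~\ref{lemma:lines} applies.

(b) Put $B(r)=\Ad\varphi(\exp(re))-\Ad\varphi(\exp(-re))$. By \eqref{eq:Adexp}, we have $B(r)=f(r)B(1)$, and $B(1)$ is nonzero in every fiber. Choose a linear form $\pi$ on $\End_S(\h)$ with $\pi(B(1))=1$. Then $f(r)=\pi(B(r))$, and $\Theta$ is determined by (a).

(c) The formula $f(r)=\pi(B(r))$ shows that $f(R)\subseteq S$. By (a), the two pullbacks of $\Theta$ to $S'\otimes_SS'$ agree, so $\Theta$ descends.
\end{proof}

\begin{thm}[A. Borel and J. Tits, R. Steinberg]\label{thm:fields}
If $(k,G)$ and $(k',H)$ are admissible and $k,k'$ are fields, then every isomorphism $E_G(k)\to E_H(k')$ is standard.
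\end{thm}

For infinite fields this follows from \cite[Theorem~(A)]{BT}, since our hypotheses exclude non-central special isogenies. For finite fields it follows from the list of isomorphisms between finite simple groups of Lie type and Steinberg's description of their automorphisms \cite[Theorems~2.2.10 and~2.5.1]{GLS}.

\subsection{The groups of type \texorpdfstring{${}^2A_2$}{2A2}}\label{subsec:A2}

Let $R$ be a local ring with $1/2\in R$, and let $\theta\colon r\mapsto r^*$ be an automorphism of order $2$. Let $R_\theta$ and $R_\theta^-$ be its eigenspaces for $1$ and $-1$. Following~\cite{BM1}, let $G_\sigma(R)$ be the fixed subgroup in $\PGL_3(R)$ of
\[
\sigma[A]=[Q\,\theta(A)^{-t}Q^{-1}],\qquad Q=\operatorname{antidiag}(1,-1,1).
\]
Its upper unitriangular subgroup $U_\sigma^+$ consists of the matrices
\[
x(t,z)=\begin{pmatrix}1&t&\frac12tt^*+z\\0&1&t^*\\0&0&1\end{pmatrix},\qquad t\in R,\ z\in R_\theta^-.
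\]
Let $U_\sigma^-$ be the lower unitriangular subgroup, and put $E_\sigma(R)=\langle U_\sigma^+,U_\sigma^-\rangle$. For a $\theta$-invariant ideal $I$, let $G_\sigma(R,I)$ be the kernel of reduction modulo $I$. Let $E_\sigma(R,I)$ be the normal closure in $E_\sigma(R)$ of the $x(t,z)$ with $t,z\in I$. We call $\theta$ \textbf{ramified} if it acts trivially on the residue field.

\subsection{The main theorems}

Put $E_G(R,I)=[E_G(R),G(R,I)]$. By Lemma~\ref{lemma:relative} below, this is the usual relative elementary subgroup.

\begin{thm}\label{MT_normal}
Let $(R,G)$ be admissible. A subgroup $N$ of $G(R)$ is normalized by $E_G(R)$ if and only if
\[
E_G(R,I)\subseteq N\subseteq G(R,I)
\]
for some ideal $I$ of $R$. This ideal is unique.
\end{thm}

\begin{thm}\label{MT_iso}
Let $(R,G)$ and $(S,H)$ be admissible.
\begin{enumerate}[(a)]
\item Every surjective homomorphism $E_G(R)\to E_H(S)$ is standard.
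\item Let $E_G(R)\subseteq\Gamma\subseteq G(R)$ and $E_H(S)\subseteq\Gamma'\subseteq H(S)$ be subgroups. Every isomorphism $\Gamma\to\Gamma'$ is standard, and the corresponding map $f\colon R\to S$ is a ring isomorphism.
\end{enumerate}
\end{thm}

\begin{thm}\label{MT_lift}
Let $(R,G)$ be admissible, let $H$ be a simple group over a semilocal ring $S$, and let $\varphi\colon E_G(R)\to H(S)$ be a homomorphism. Suppose that for each maximal ideal $\n$ of $S$ there is a maximal ideal $\m$ of $R$ such that $\varphi$ induces a standard homomorphism $E_G(R/\m)\to H(S/\n)$. Then $\varphi$ is standard.
\end{thm}

\begin{thm}\label{MT_A2}
Let $(R,\theta)$ be as in Subsection~\ref{subsec:A2}, and suppose that the residue field $k$ of $R_\theta$ has more than five elements. If $\theta$ is ramified, suppose also that $1/3\in R$ and $|k|>7$.
\begin{enumerate}[(a)]
\item Every subgroup $N$ of $G_\sigma(R)$ normalized by $E_\sigma(R)$ satisfies $E_\sigma(R,I)\subseteq N\subseteq G_\sigma(R,I)$ for a unique $\theta$-invariant ideal $I$.
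\item Every automorphism of $E_\sigma(R)$ is a ring automorphism commuting with $\theta$, followed by conjugation by an element of $G_\sigma(R)$.
\end{enumerate}
\end{thm}

\begin{rmk}
The small fields must be excluded. Let $\varepsilon^2=0$. The map $\SL_2(\mathbb Z/9)\to\SL_2(\F_3)$ splits, so $\PSL_2(\mathbb Z/9)\cong\PSL_2(\F_3[\varepsilon])$. It is well known that $H^1(\PSL_2(\F_p),\Sym^{p-3}\F_p^2)\neq0$ for $p\geq5$. For $p=5$ this gives non-standard automorphisms of $\PSL_2(\F_5[\varepsilon])$. For $p=7$ it gives non-standard automorphisms of $E_\sigma(\F_7[\varepsilon])$, where $\varepsilon^*=-\varepsilon$. In characteristic $2$, and for $G_2$ in characteristic $3$, special isogenies give non-standard isomorphisms already over fields. We do not know whether $1/3\in R$ is needed in Theorem~\ref{MT_A2}.
\end{rmk}

\section{Proof of Theorem~\ref{MT_normal}}\label{sec:normal}

By \eqref{eq:comm}, the map $u\mapsto[\lambda(s_0),u]$ is a bijection of $U^+(I)$ for every ideal $I$. In particular, $E$ is perfect.

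\begin{lemma}\label{lemma:relative}
The group $E_G(R,I)$ is the normal closure $E_I$ of $U^+(I)$ in $E$.
\end{lemma}

\begin{proof}
The bijection above gives $E_I\subseteq E_G(R,I)$. The group $E_I$ contains $U^-(I)=wU^+(I)w^{-1}$, and it is normal in $G(R)=E\,L(R)$. By Lemma~\ref{lemma:cell}(b), an element of $G(R,I)$ is $E$-conjugate to some $u^+lu^-\in\Omega(R)$. All three factors are trivial modulo $I$, and $[l,U^\pm(R)]\subseteq U^\pm(I)$. Hence this element centralizes $E$ modulo $E_I$.
\end{proof}

Any subgroup between $E_G(R,I)$ and $G(R,I)$ is normalized by $E$ and has level $I$. Conversely, let $N$ be normalized by $E$, and let $I$ be its level. We must show that $U^+(I)\subseteq N$.

The group $E$ permutes the $N$-orbits on $G(R)/P^-(R)$. The set
\[
V=U^+(R)\cap N\,P^-(R)
\]
is the stabilizer in $U^+(R)$ of the orbit of the base point. So it is a subgroup normalized by $\lambda(R^\times)$. We identify it with a subset of $\uu^+$ by means of $\exp$.

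\subsection{The set \texorpdfstring{$V$}{V} is a submodule}\label{subsec:V1}

If $x_1+x_2\in V$, then conjugation by $\lambda(-1)$ gives $-x_1+x_2\in V$. The product of these two elements is $2x_2$. The group $V\cap\g_2$ is stable under squares of units, so it is an $R$-module by \eqref{eq:squares}. Hence $x_2\in V$, and then $x_1\in V$. Thus $V\cap\g_1$ is the projection of $V$ to $\g_1$. It is an additive group stable under units, hence an $R$-module.

\subsection{The module \texorpdfstring{$V$}{V} contains \texorpdfstring{$I\uu^+$}{Iu}}\label{subsec:V2}

Let $h\in N$ have level $J$, and let $N_h\subseteq N\cap G(R,J)$ be generated by the $E$-conjugates of $h$. The $U^+$-component of any element of $N_h\cap\Omega(R)$ lies in $V'=V\cap J\uu^+$. Since $I$ is the sum of the finitely generated ideals $J$, it suffices to show that $V'$ maps onto $J\uu^+/\m J\uu^+$ for every maximal ideal $\m$. Put $k=R/\m$.

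Suppose that $J\not\subseteq\m$. By Theorem~\ref{thm:Tits}, each element of $U^+(k)$ lifts to $N_h$. By Lemma~\ref{lemma:cell}(b), the lift can be chosen in $\Omega(R)$. So $V'$ maps onto $\uu_k^+=J\uu^+/\m J\uu^+$.

Suppose that $J\subseteq\m$, and put $W=J/\m J$. Reduction modulo $\m J$ is an $E$-equivariant homomorphism $G(R,J)\to\g_k\otimes W$. As $J$ is the level of $h$, the image $\xi$ of $h$ satisfies the hypothesis of Lemma~\ref{lemma:module}(a). By Lemma~\ref{lemma:cell}(b), each $E_G(k)$-translate of $\xi$ is the image of an element of $N_h\cap\Omega(R)$. The projections of these translates to $\uu_k^+\otimes W$ therefore come from $V'$. They span $\uu_k^+\otimes W$, because $\uu_k^+\subseteq\s$.

\subsection{Conclusion}\label{subsec:V3}

We compute in $EN/N$. Let $t=\lambda(s_0)$ and $u\in U^+(I)$. Since $u\in V$, we have $u\equiv p$ for some $p\in P^-(R)$. Hence $[t,u]\equiv[t,p]\in U^-(R)$. So modulo $N$ the element $[t,u]$ commutes with $\exp\g_{-2}$ as well as with $\exp\g_2$, and therefore with $t$. Thus $[t,[t,u]]\in N$. These double commutators exhaust $U^+(I)$. \qed

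\section{Outline of the Proof of Theorem~\ref{MT_lift}}\label{sec:outline}

By Lemma~\ref{lemma:unique}(c), we may replace $S$ by the product of its strict henselizations at the maximal ideals, and then treat each factor separately. So let $S$ be strictly henselian, with maximal ideal $\n$ and residue field $K$. Let $\m$ be the corresponding ideal of $R$, and put $k=R/\m$. A bar denotes reduction modulo $\m$ or $\n$. By hypothesis we may identify $k$ with a subfield of $K$, and $H_K$ with $G_K$, in such a way that
\[
\overline{\varphi(\gamma)}=\overline\gamma\qquad(\gamma\in E).
\]

\noindent\textbf{Step 1.} Find a cocharacter $\mu$ of $H$ lifting $\lambda_K$ that is centralized by $\varphi(L_0)$ and inverted by $\varphi(w)$.

\smallskip

Such a $\mu$ is short, since any lift of $\overline e$ to $\h_2$ satisfies \eqref{eq:short}. We denote the associated objects by $L_H$, $U_H^\pm$, $P_H^\pm$, $\uu_H^\pm$ and $c_H$.

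\smallskip

\noindent\textbf{Step 2.} Show that $\varphi(\exp\g_{\pm2})\subseteq\exp\h_{\pm2}$.

\smallskip

\noindent\textbf{Step 3.} Find a ring homomorphism $f\colon R\to S$ lifting $R\to K$, and graded isomorphisms $a\colon\uu^\pm\otimes_{R,f}S\to\uu_H^\pm$ lifting the identity, such that
\begin{equation}\label{eq:step3}
\varphi(\lambda(s))=\mu(f(s)),\qquad\varphi(\exp x)=\exp a(x)\qquad(s\in R^\times,\ x\in\uu^\pm).
\end{equation}

\noindent\textbf{Step 4.} Construct $\Theta$ when $|k|>2m+2$, where $m=\dim(\g_2\otimes k)$.

\smallskip

\noindent\textbf{Step 5.} Construct $\Theta$ for every finite $k$.

\section{The Images of \texorpdfstring{$\lambda(s)$ and $\exp(x)$}{the Generators}}\label{sec:images}

\subsection{Step 1}

Put $t=\varphi(\lambda(s_0))$. The scheme of cocharacters of $H$ is smooth \cite[XI, 4.2]{SGA3}, so $\lambda_K$ has a lift $\mu$. Since $1-\Ad\overline t$ is invertible on $\uu_K^\pm$, the map
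\[
U_H^+\times L_H\times U_H^-\to H,\qquad(u,l,v)\mapsto(uv)\,l\,(uv)^{-1},
\]
is \'etale at $(1,\overline t,1)$. By Hensel's lemma, after conjugating $\mu$ by an element of $H(S,\n)$ we have $t\in L_H(S)$.

Now $\Ad t$ preserves each $\h_j$ and acts on it modulo $\n$ by $\overline s_0^{\,j}$. These five scalars are distinct. So an element commuting with $t$ preserves each $\h_j$, and an element inverting $t$ interchanges $\h_j$ and $\h_{-j}$. As $\Ad$ is faithful, Step~1 follows.

\subsection{Step 2}

We state the key lemma in a form that also applies in Section~\ref{sec:A2}. In this lemma $\mu$ need not be short.

\begin{lemma}\label{lemma:rigid}
Let $A$ be a semilocal ring with $1/2\in A$ whose residue fields have more than five elements. Let $(S,\n,K)$ be a local ring, and let $r\mapsto\overline r$ be a homomorphism $A\to K$. Let $H$ be a simple group over $S$ with a cocharacter $\mu$. Suppose we are given a homomorphism $y\colon(A,+)\to H(S)$, and elements $\tau(s)\in H(S)$ centralizing $\mu$, such that
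\[
\tau(s)y(r)\tau(s)^{-1}=y(s^2r)\qquad(s\in A^\times,\ r\in A).
\]
Assume the following.
\begin{enumerate}[(i)]
\item There is a homomorphism $\iota_K\colon\SL_2\to H_K$, restricting to $\mu_K$ on the diagonal torus, with $\overline{y(r)}=\iota_K\left(\begin{smallmatrix}1&\overline r\\0&1\end{smallmatrix}\right)$ and $\overline{\tau(s)}=\mu_K(\overline s)$. Put $\overline e=d\iota_K\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$.
\item For each even $j<0$ with $\h_j\neq0$, the map $\ad\overline e$ is injective on $\h_j\otimes K$, and $\overline s^{\,2-j}\neq1$ for some $s\in A^\times$.
\end{enumerate}
Then $y(A)\subseteq Y(S)$, where $Y$ is the unipotent subgroup defined by the roots of $\mu$-weight at least $2$.
\end{lemma}

\begin{proof}
Let $J\subseteq\n$ be the smallest ideal modulo which $y(1)$ lies in $Y$. It is finitely generated. By Nakayama's lemma it suffices to prove that $J=0$ under the assumption $\n J=0$. The kernel of $H(S)\to H(S/J)$ is then $\h_K\otimes_KJ$.

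By \eqref{eq:squares}, every $y(r)$ lies in $Y$ modulo $J$. So $y(r)\in\xi(r)Y(S)$ for a well-defined
\[
\xi(r)=\sum_{j\leq1}\xi_j(r)\in(\h_K/\Lie Y_K)\otimes J,
\]
where $\xi_j$ has weight $j$. We have
\[
\xi(r+r')=\xi(r)+\Ad\overline{y(r)}\,\xi(r'),\qquad\xi_j(s^2r)=\overline s^{\,j}\xi_j(r).
\]
Taking $s=-1$ shows that the odd components vanish. Suppose that $\xi\neq0$, and let $j\leq0$ be minimal with $\xi_j\neq0$. Then $\xi_j$ is additive.

If $j=0$, then $\xi_0$ vanishes on $(s^2-1)A$ for every unit $s$. For suitable $s$ this ideal is $A$, a contradiction. If $j<0$, the component of weight $j+2$ of the first identity reads
\[
\xi_{j+2}(r+r')-\xi_{j+2}(r)-\xi_{j+2}(r')=\overline r\,[\overline e,\xi_j(r')].
\]
The left side is symmetric in $r$ and $r'$. By (ii), it follows that $\xi_j(r)=\overline r\,\xi_j(1)$. Then $(\overline s^{\,2}-\overline s^{\,j})\xi_j(1)=0$ for all units $s$, so $\xi_j=0$ by (ii). This is again a contradiction. Hence $y(1)\in Y(S)$ and $J=0$.
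\end{proof}

Apply the lemma with $A=R$, $y(r)=\varphi(\exp(re))$ and $\tau(s)=\varphi(\lambda(s))$. Condition (ii) holds by \eqref{eq:short} and because $\overline s_0^{\,4}\neq1$. Thus $\varphi(\exp(Re))\subseteq\exp\h_2$. By Lemma~\ref{lemma:module}(b), the $L_0$-translates of $Re$ generate the additive group $\g_2$. Since $\varphi(L_0)\subseteq L_H(S)$, we obtain $\varphi(\exp\g_2)\subseteq\exp\h_2$. Conjugation by $w$ completes Step~2.

\subsection{Step 3}

Define additive maps $a\colon\g_{\pm2}\to\h_{\pm2}$ by $\varphi(\exp x)=\exp a(x)$. Their images span $\h_{\pm2}$ by Nakayama's lemma. Likewise $\varphi(L_0)$ spans $\End_S(\h_2)$, by Lemma~\ref{lemma:module}(b). Since $\varphi(\lambda(s))$ commutes with $\varphi(L_0)$, it acts on $\h_2$ by a scalar $\chi(s)$. So $a(s^2x)=\chi(s)a(x)$ for $x\in\g_2$. By \eqref{eq:squares}, for each $r\in R$ there is a unique $f(r)\in S$ with
\[
a(rx)=f(r)a(x)\qquad(x\in\g_2).
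\]
By uniqueness, $f$ is a ring homomorphism, and it lifts $R\to K$. Conjugation by $w$ gives the same formula on $\g_{-2}$.

For $s\in R^\times$, put $z=\varphi(\lambda(s))\mu(f(s))^{-1}\in L_H(S)$. It acts trivially on $\h_{\pm2}$, so it commutes with $\varphi(w)\in\langle\exp\h_2,\exp\h_{-2}\rangle$. On the other hand, $\varphi(w)$ inverts the two commuting factors of $z$. Hence $z^2=1$. As $\overline z=1$, the operator $\Ad z+1$ is invertible, and so $z=1$. This is the first formula in \eqref{eq:step3}.

Let $u\in U^+(R)$. Then $\varphi(u)$ commutes with $\exp(\pm a(e))$. By \eqref{eq:Adexp}, $\Ad\varphi(u)$ commutes with $\ad a(e)$, so $\varphi(u)\in P_H^+(S)$ by Lemma~\ref{lemma:stab}. Writing $u=[\lambda(s_0),u']$ with $u'\in U^+(R)$, we get
\[
\varphi(u)=[\mu(f(s_0)),\varphi(u')]\in U_H^+(S).
\]
The set $\exp\g_1$ consists of the elements of $U^+(R)$ inverted by $\lambda(-1)$. Hence $\varphi(\exp x)=\exp a(x)$ defines a map $a\colon\g_1\to\h_1$. Reduction modulo $\exp\h_2$ shows that it is additive. It satisfies $a(sx)=f(s)a(x)$ for units $s$, hence for all $s\in R$. Conjugation by $w$ gives the same on $\g_{-1}$.

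The resulting $S$-linear maps $\uu^\pm\otimes S\to\uu_H^\pm$ reduce to the identity, so they are isomorphisms. This completes Step~3. For later use, note that
\begin{equation}\label{eq:Levi}
\Ad\varphi(l)\circ a=a\circ\Ad f_*(l)\qquad(l\in L_0).
\end{equation}

\section{The Isomorphism \texorpdfstring{$\Theta$}{Theta}}\label{sec:theta}

\subsection{Step 4}

Assume that $|k|>2m+2$. Identify $\g_{-2}\otimes S$ with $\h_{-2}$ by $a$. If $\gamma=u^+lu^-\in E\cap\Omega(R)$, then $l\in L_0$. So \eqref{eq:block}, \eqref{eq:step3} and \eqref{eq:Levi} give
\begin{equation}\label{eq:cc}
c_H(\varphi(\gamma))=c(f_*\gamma)\qquad(\gamma\in E\cap\Omega(R)).
\end{equation}
To a line $\ell=(\gamma,x)$ we attach the homomorphism
\[
\ell'\colon\mathbb G_a\to H,\qquad\ell'(t)=\varphi(\gamma)\exp(t\,a(x))\varphi(\gamma)^{-1}.
\]
It satisfies $\varphi(\ell(r))=\ell'(f(r))$ for $r\in R$.

\begin{lemma}\label{lemma:poly}
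For any lines $\ell_1,\dots,\ell_n$, the following identity holds over $S[t_1,\dots,t_n]$:
\[
c_H\bigl(\ell_1'(t_1)\cdots\ell_n'(t_n)\bigr)=c\bigl(\ell_1(t_1)\cdots\ell_n(t_n)\bigr).
\]
\end{lemma}

\begin{proof}
Let $\Delta$ be the difference of the two sides. By \eqref{eq:Adexp}, it has degree at most $2$ in each variable. Put
\[
D=\det c\bigl(\ell_1(t_1)\cdots\ell_n(t_n)\bigr)\in R[t_1,\dots,t_n].
\]
Then $D(0)=1$, and $\overline D$ has degree at most $2m$ in each variable.

Let $Z\subseteq k^n$ be the set where $\overline D\neq0$. Suppose that a polynomial $F$ over $k$, of degree at most $2$ in each variable, vanishes on $Z$. Then $F\overline D$ vanishes on $k^n$ and has degree less than $|k|$ in each variable. So $F=0$. Therefore $Z$ contains $3^n$ points at which the values of the $3^n$ relevant monomials form an invertible matrix.

Lift each of these points to some $r\in R^n$ that is zero modulo the other maximal ideals. Then $D(r)$ is a unit, so $\Delta(f(r))=0$ by Lemma~\ref{lemma:cell}(a) and \eqref{eq:cc}. This is a linear system for the coefficients of $\Delta$ whose matrix is invertible over $S$. Hence $\Delta=0$.
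\end{proof}

Let $\mathcal G\subseteq G_S\times H$ be the fppf subgroup sheaf generated by the homomorphisms $(\ell,\ell')$. By Lemma~\ref{lemma:poly}, we have $c(g)=c_H(h)$ for every point $(g,h)$ of $\mathcal G$. The groups $\ell(R)$ generate a normal subgroup of $E$ of level $R$, which equals $E$ by Theorem~\ref{MT_normal}. So $\mathcal G(S)$ contains $(f_*\gamma,\varphi(\gamma))$ for all $\gamma\in E$. It remains to prove that $\mathcal G$ is the graph of an isomorphism.

The projection $\mathcal G\to G_S$ is surjective by Lemma~\ref{lemma:lines}. The maps $\ell'$ lift to the simply connected cover of $H$ and have the same reductions as the $\ell$. So the proof of that lemma shows that $\mathcal G\to H$ is also surjective.

Suppose that $(1,h)\in\mathcal G(A)$ for an $S$-algebra $A$. Then
\[
c_H\bigl(\varphi(\gamma_1)\,h\,\varphi(\gamma_2)\bigr)=c_H\bigl(\varphi(\gamma_1)\varphi(\gamma_2)\bigr)\qquad(\gamma_1,\gamma_2\in E).
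\]
Let $p\colon\h\to\h_{-2}$ be the projection. The common kernel of the maps $p\circ\Ad\overline\gamma_1$ on $\h_K=\g_K$ is a submodule not containing $\s_K$, so it is zero. Hence finitely many of the maps $p\circ\Ad\varphi(\gamma_1)$ define a split injection on $\h$, and they remain jointly injective over $A$.

It follows that $\Ad h$ is the identity on $\Ad\varphi(\gamma_2)\h_{-2}$ for all $\gamma_2\in E$. Replacing $\gamma_2$ by $\gamma_2w$, we see that $\Ad h$ fixes the tangent vector of every $\ell'$. By \eqref{eq:Adexp}, $h$ centralizes every $\ell'$. So $h$ is central, and $h=1$. In the same way, $(g,1)\in\mathcal G(A)$ implies $g=1$. Both projections are therefore isomorphisms, and we obtain $\Theta\colon G_S\to H$ with $\varphi=\Theta\circ f_*$.

\subsection{Step 5}

Now let $k$ be finite. We first draw a consequence from Steps 1--4.

\begin{lemma}\label{lemma:H1}
We have $H^1(E_G(k),\g_K)=0$.
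\end{lemma}

\begin{proof}
A cocycle $\xi$ defines a homomorphism $E_G(k)\to G(K[\varepsilon])$ by $\gamma\mapsto(1+\varepsilon\xi(\gamma))\gamma$, where $\varepsilon^2=0$. For the pair $(k,G_k)$, Proposition~\ref{prop:SL2} allows us to choose $\iota$ with $m=1$. By Steps 1--4, this homomorphism is standard, and its ring map and group scheme automorphism reduce to the inclusion and the identity. The inclusion $k\to K$ has only one lift to $K[\varepsilon]$, since $k$ is finite. An automorphism of $G_{K[\varepsilon]}$ that is trivial modulo $\varepsilon$ is conjugation by an element of $\g_K$ \cite[XXIV, 1.3]{SGA3}. Hence $\xi$ is a coboundary.
\end{proof}

Isomorphism schemes of semisimple groups and transporters of cocharacters are smooth \cite[XXIV, \S1 and XI, \S5]{SGA3}. So the identification $H_K=G_K$ lifts to an identification $H=G_S$ under which $\mu=\lambda$. Then $a$ is an $S$-point of $\GL(\uu^+\oplus\uu^-)$ with $\overline a=1$.

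The representation of $L$ on $\uu^+\oplus\uu^-$ is a monomorphism, because $U^\pm$ generate $G$. It is therefore a closed immersion \cite[Theorem~5.3.5]{C}. Let $J\subseteq\n$ be the smallest ideal modulo which $a$ lies in $L$; it is finitely generated. If $J=0$, then $a=\Ad l$ for some $l\in L(S)$. In that case, by \eqref{eq:step3}, we can take $\Theta$ to be conjugation by $l$.

Suppose that $J\neq0$. By Nakayama's lemma, we may pass to a quotient of $S$ in which $\n J=0$ and $\dim_KJ=1$. Since $L$ is smooth, after conjugating $\varphi$ by an element of $L(S)$ we may assume that $a\equiv1\pmod J$. Then
\[
\varphi(\gamma)=\xi(\gamma)f_*(\gamma)
\]
for a cocycle $\xi\colon E\to G(S,J)\cong\g_K$.

We claim that $\xi$ vanishes on $E\cap G(R,\m)$. Its restriction to this subgroup is an $E$-equivariant homomorphism. By Lemma~\ref{lemma:cell}(b), it therefore suffices to consider $U^\pm(\m)$ and $L_0\cap G(R,\m)$. On $U^\pm(\m)$ the cocycle vanishes because $f(\m)J=0$. If $l\in L_0\cap G(R,\m)$, then $a$ commutes with $\Ad f_*(l)$ because $\n J=0$. So \eqref{eq:Levi} gives $\varphi(l)=f_*(l)$, and the claim follows.

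Thus $\xi$ comes from $E_G(k)$. By Lemma~\ref{lemma:H1}, we have $\varphi(\gamma)=\eta f_*(\gamma)\eta^{-1}$ for some $\eta\in G(S,J)$. Since $\xi(\lambda(s_0))=0$, the element $\eta\in\g_K$ has weight zero, that is, $\eta\in L(S)$. Then $a=\Ad\eta$ lies in $L(S)$, which contradicts $J\neq0$. This completes Step~5 and the proof of Theorem~\ref{MT_lift}. \qed

\section{Proof of Theorem~\ref{MT_iso}}\label{sec:iso}

(a) Let $\varphi\colon E\to E_H(S)$ be surjective, and let $\n$ be a maximal ideal of $S$. The group $E_H(S/\n)$ is simple by Theorem~\ref{thm:Tits}. So the kernel of $E\to E_H(S/\n)$ is a maximal normal subgroup. By Theorem~\ref{MT_normal}, its level is contained in some maximal ideal $\m$, and hence the kernel equals $E\cap G(R,\m)$. The induced isomorphism $E_G(R/\m)\to E_H(S/\n)$ is standard by Theorem~\ref{thm:fields}. Now apply Theorem~\ref{MT_lift}.

(b) Let $\varphi\colon\Gamma\to\Gamma'$ be an isomorphism. The group $E$ is perfect, it is the normal closure of $\exp(e)$ in $\Gamma$ by Theorem~\ref{MT_normal}, and it has trivial centralizer by Lemma~\ref{lemma:unique}(a). So the level $J$ of $\varphi(E)$ is finitely generated. Since $\varphi(E)$ is perfect, it lies in $H(S,J^2)$. Hence $J=J^2$, and $J$ is generated by an idempotent $\epsilon$. The subgroup $E_H(S,(1-\epsilon)S)$ of $\Gamma'$ centralizes $\varphi(E)$, so $\epsilon=1$. By Theorem~\ref{MT_normal}, we get $\varphi(E)\supseteq E_H(S)$. By symmetry, equality holds.

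By (a), we have $\varphi|_E=\Theta\circ f_*$, and the inverse map is standard too. Applying Lemma~\ref{lemma:unique}(b) to the two compositions shows that $f$ is an isomorphism. For $g\in\Gamma$, the elements $\varphi(g)$ and $\Theta(f_*g)$ induce the same automorphism of $E_H(S)$. They are equal by Lemma~\ref{lemma:unique}(a). \qed

\begin{cor}
Let $(R,G)$ and $(S,H)$ be admissible. If the groups $G(R)$ and $H(S)$ are elementarily equivalent, then so are the rings $R$ and $S$.
\end{cor}

\begin{proof}
By the Keisler--Shelah theorem, the groups have isomorphic ultrapowers. These are the groups of points over the corresponding ultrapowers of $R$ and $S$, and the resulting pairs are admissible. Apply Theorem~\ref{MT_iso}(b).
\end{proof}

\section{Proof of Theorem~\ref{MT_A2}}\label{sec:A2}

Suppose first that $\theta$ is unramified. Then $R$ is quadratic \'etale over $R_\theta$, and the $\theta$-invariant ideals of $R$ correspond to the ideals of $R_\theta$. Moreover, $G_\sigma(R)=G(R_\theta)$ and $E_\sigma(R)=E_G(R_\theta)$ for a quasi-split simple group $G$ with Dynkin scheme $\operatorname{Spec}R$. So Theorems~\ref{MT_normal} and~\ref{MT_iso} apply. Up to an inner automorphism, $\Theta$ preserves the pinnings, and it is then induced by an isomorphism of Dynkin schemes \cite[XXIV, \S3]{SGA3}. Such an isomorphism is an extension of $f$ to an automorphism of $R$ commuting with $\theta$. This proves the theorem in the unramified case.

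From now on $\theta$ is ramified. Let $\m$ be the maximal ideal of $R$, so that $R/\m=k$ and $R_\theta^-\subseteq\m$. Put $E=E_\sigma(R)$.

\subsection{Relations}

The symmetric square gives a homomorphism $\iota\colon\SL_2(R_\theta)\to E$ with
\[
\iota\begin{pmatrix}1&r\\0&1\end{pmatrix}=x(r,0),\qquad\lambda(s):=\iota(\diag(s,s^{-1}))=\diag(s^2,1,s^{-2}).
\]
The element $w=\iota\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ is antidiagonal, with entries in the image of $\mathbb Z[1/2]$. Modulo $\m$, the groups $E$ and $G_\sigma(R)$ become $\PSL_2(k)$ and $\PGL_2(k)$. Direct calculation gives
\begin{gather*}
x(t,z)x(t',z')=x\bigl(t+t',\,z+z'+\tfrac12(tt'^*-t't^*)\bigr),\\
\lambda(s)x(t,z)\lambda(s)^{-1}=x(s^2t,s^4z),\qquad x(0,z)=[x(z/2,0),x(1,0)].
\end{gather*}
Fix $s_0\in R_\theta^\times$ such that $s_0^4-1$ is a unit. Then $u\mapsto[\lambda(s_0),u]$ is a bijection of $U_\sigma^+$.

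Let $D$ be the diagonal subgroup of $E$. An element $\diag(d_1,d_2,d_3)\in D$ multiplies the coordinate $t$ by its \emph{multiplier} $b=d_1/d_2$, and $b^*=d_2/d_3$. We claim that the multipliers generate the ring $R$. Those of the elements $\lambda(s)$ generate $R_\theta$, by \eqref{eq:squares}. For $z\in R_\theta^-$ and $v=1+z$, formula (H4) of~\cite{BM1} shows that $\diag(v,v^*/v,1/v^*)\in D$. Its multiplier is
\[
\frac{(1+z)^2}{1-z}=\frac{1+3z^2}{1-z^2}+\frac{3+z^2}{1-z^2}\,z.
\]
The first summand lies in $R_\theta$, and the coefficient of $z$ is a unit of $R_\theta$. This proves the claim.

\subsection{Normal subgroups}

Let $\Lambda\subseteq R_\theta$ be the subring generated by fourth powers of units. If $b\in\Lambda$ is a unit of $R$, then $b^{-1}=b^3(b^{-1})^4\in\Lambda$.

Let $V\subseteq U_\sigma^+$ be a subgroup normalized by $D$. Then $V_2=\{z:x(0,z)\in V\}$ is a $\Lambda$-module. If $x(t,z)\in V$, then $V$ contains $x(4t,16z)\,x(t,z)^{-4}=x(0,12z)$, so $z\in V_2$. Therefore
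\begin{equation}\label{eq:split}
V=\{x(t,z):t\in V_1,\ z\in V_2\},
\end{equation}
where $V_1$ is stable under all multipliers and hence is an ideal of $R$.

Let $N\subseteq G_\sigma(R)$ be normalized by $E$, and let $I$ be its level in $\PGL_3(R)$. This ideal is $\theta$-invariant. Let $B_\sigma^-$ be the lower triangular subgroup of $G_\sigma(R)$, and put $V=U_\sigma^+\cap NB_\sigma^-$. As in Section~\ref{sec:normal}, it is a subgroup normalized by $D$. It contains the upper unitriangular factor of every element of $N$ in the big cell, because the factors of a $\sigma$-fixed element are $\sigma$-fixed.

We claim that $I\subseteq V_1$. Let $h\in N$ have level $J$. If $J=R$, then the reduction of $N$ contains $\PSL_2(k)$, so $V_1=R$. Otherwise, let $\xi$ be the image of $h$ in $\mathfrak{pgl}_3(k)\otimes J/\m J$. As a $\PSL_2(k)$-module, $\mathfrak{pgl}_3(k)$ is the sum of the irreducible modules $\Sym^2k^2$ and $\Sym^4k^2$. The $(1,2)$ entry vanishes on neither summand, so its translates span the dual space. Hence the $(1,2)$ entries of the translates of $\xi$ span $J/\m J$. They come from $V_1\cap J$, and Nakayama's lemma gives $J\subseteq V_1$.

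Next, for each $j\in\{1,2\}$ there is a relation $\sum n_is_i^2=0$, with $n_i\in\mathbb Z$ and $s_i\in R_\theta^\times$, such that
\[
c_j=\sum n_is_i^{-2j}
\]
is a unit. If $\operatorname{char}k\neq5,7$, take $2^2-4\cdot1^2=0$. Otherwise $|k|\geq25$, and we take $(s+1)^2+(s-1)^2-2s^2-2=0$. In this case $(s^3-s)^{2j}c_j$ is a polynomial in $s$ of degree $6j\leq12$ with leading coefficient $-2$. So some $s\not\equiv0,\pm1$ makes $c_j$ a unit.

Let $r\in I$. Then $x(r,0)=[\lambda(2),x(r/3,0)]$ with $x(r/3,0)\in V$. As in Subsection~\ref{subsec:V3}, it follows that
\[
x(r,0)\equiv w\,x(t,z)\,w^{-1}\pmod N
\]
for some $t$ and $z$. Conjugate this congruence by the $\lambda(s_i)$, raise to the powers $n_i$, and multiply. The left side becomes $1$, so $x(c_1t,c_2z)\in N$. We use this for both relations and apply \eqref{eq:split} to $N\cap U_\sigma^+$. This gives $x(t,z)\in N$, and hence $x(r,0)\in N$. Taking commutators with $x(1,0)$, we also get $x(0,z')\in N$ for all $z'\in I\cap R_\theta^-$. Thus $E_\sigma(R,I)\subseteq N$. The ideal is unique because $E_\sigma(R,I)$ has level $I$. This proves (a).

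\subsection{Automorphisms}

Let $\varphi$ be an automorphism of $E$. By (a), it induces an automorphism of $\PSL_2(k)$. The matrices $\diag(s,1,s^{-1})$, $s\in R_\theta^\times$, normalize $E$, and together with $E$ they generate a group mapping onto $\PGL_2(k)$. By Theorem~\ref{thm:fields}, we may therefore assume that the induced automorphism is a field automorphism.

Let $S$ be the strict henselization of $R$. A representative of $\varphi(\lambda(s_0))$ has distinct eigenvalues modulo $\m$. So there is $g\in\PGL_3(S)$ with $\overline g=1$ such that $\psi=g^{-1}\varphi(\cdot)g$ sends $\lambda(s_0)$ to a diagonal matrix. The elements of $\psi(D)$ and $\psi(w)$ permute its eigenlines. Their reductions show that $\psi(D)$ is diagonal and $\psi(w)$ is antidiagonal.

Apply Lemma~\ref{lemma:rigid} with $A=R_\theta$, $H=\PGL_3$, $\mu=\lambda$, $y(r)=\psi(x(r,0))$ and $\tau(s)=\psi(\lambda(s))$. The negative weights are $-2$ and $-4$, and condition (ii) holds because $\operatorname{char}k\neq3$ and $|k|>7$. So $X=\psi(x(1,0))$ is upper unitriangular. After multiplying $g$ by a diagonal matrix with trivial reduction, we may assume that both superdiagonal entries of $X$ equal $1$.

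Suppose that an element of $\PGL_3(S)$ conjugates $X$ to an upper unitriangular matrix with unit superdiagonal entries. Comparing traces, we see that it does so in $\GL_3(S)$. It then preserves the flag formed by the kernels of the powers of $X-1$, so it is upper triangular. This applies to each $\psi(x(0,z))$. Writing $x(0,z)$ as a commutator with $\lambda(s_0)$, we find that $\psi(x(0,z))$ is unitriangular; it also has trivial reduction. For any $u\in U_\sigma^+$ we have $\psi(u)X\psi(u)^{-1}=\psi(x(0,z))X$ for some $z$. The same two arguments now show that $\psi(U_\sigma^+)$ is upper unitriangular.

Let $\alpha(t)$ and $\beta(t)$ be the $(1,2)$ and $(2,3)$ entries of $\psi(x(t,z))$. They do not depend on $z$, since $x(0,z)$ is a commutator in $U_\sigma^+$. They are additive, and $\alpha(1)=\beta(1)=1$. Suppose that $d\in D$ has multiplier $b$ and that $\psi(d)=\diag(b_1,b_2,b_3)$. Then
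\[
\alpha(bt)=(b_1/b_2)\,\alpha(t),\qquad\beta(bt)=(b_2/b_3)\,\beta(t).
\]
As the multipliers generate $R$, both $\alpha$ and $\beta$ are ring homomorphisms. The multiplier of $wdw^{-1}$ is $1/b^*$, so $\alpha(b^*)=b_2/b_3=\beta(b)$. Hence $\beta=\alpha\circ\theta$, and $\psi$ agrees on $D$ with the entrywise map $\alpha_*$.

Thus $\psi(x(t,z))$ and $\alpha_*(x(t,z))$ differ only in the corner entry. The difference is a homomorphism $U_\sigma^+\to S$, so it is an additive function $\delta(t)$. Conjugation by $\lambda(2)$ gives $4\delta=16\delta$, whence $\delta=0$.

Write $x=x(1,0)$ and $\psi(w)=dw$ with $d$ diagonal. In $E$ we have $w^2=1$ and $wxw=x^{-1}wx^{-1}$. Applying $\psi$, we obtain
\[
(dx^{-1}d^{-1})(dwd^{-1})(dx^{-1}d^{-1})=x^{-1}(dw)x^{-1}.
\]
By uniqueness of the decomposition in the open Bruhat cell, $d$ commutes with $x$. So $d=1$, and $\psi=\alpha_*$ on $E=\langle U_\sigma^+,w\rangle$.

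It remains to descend to $R$. The matrices $x$ and $x'=wxw^{-1}$ are fixed by $\alpha_*$ and $\sigma$. They generate the $R$-algebra $M_3(R)$, because they act absolutely irreducibly modulo $\m$. The representatives of trace $3$ of $\varphi(x)$ and $\varphi(x')$ lie in $M_3(R)$, and they equal $gxg^{-1}$ and $gx'g^{-1}$. Hence conjugation by $g$ preserves $M_3(R)$, and $g\in\PGL_3(R)$.

The element $g^{-1}\sigma(g)$ centralizes $x$ and $x'$, so it is trivial. Thus $g\in G_\sigma(R,\m)$. Its decomposition in the big cell shows that it normalizes $E$. Therefore $\alpha_*$ is an automorphism of $E$. Applying it to the elements $x(t,0)$, we see that $\alpha$ maps $R$ injectively into $R$ and commutes with $\theta$.

Finally, write $x(t,0)=\alpha_*([A])$. The entry $A_{11}$ is a unit, because $\alpha$ induces an automorphism of $k$. Hence $t=\alpha(A_{12}/A_{11})$, and $\alpha$ is surjective. This proves (b). \qed

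\end{document}
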